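\documentclass[11pt,reqno]{amsart}
\usepackage[centering,bottom=3.5cm,top=3.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Max}{\mathrm{Max}}

\title{Regularity of numeration systems through the Bertrand defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positional numeration system represents each natural number by a word, and one wants to know when these words form a regular language. Hollander studied this problem for systems with a dominant root. Charlier and Kreczman solved it in general, by means of four criteria with four separate proofs.
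We give a shorter proof of their characterization. It rests on one integer sequence, the defect of the system in the recurrence relation of Bertrand-Mathis. Regularity amounts to a single dichotomy for this sequence along arithmetic progressions. We prove this directly, and we recover the four criteria from it by telescoping sums.
\end{abstract}

\keywords{Numeration systems, Regular languages, Alternate bases, Bertrand numeration systems}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An increasing sequence of integers $U=(U_n)_{n\ge0}$ starting with $1$ can serve as a scale for writing numbers, the digits being chosen greedily \cite{Fraenkel}. Before finite automata can compute with such representations, they must be able to recognize them. This leads to the problem of describing the sequences $U$ whose greedy representations form a regular language.

Such a sequence must satisfy a linear recurrence \cite{Shallit,Loraud}. Hollander \cite{Hollander} considered the case where $U_n/U_{n-1}$ tends to a limit $\beta>1$, called the dominant root. He compared the representations of the numbers $U_n-1$ with the expansion of $1$ in base $\beta$. This settled the case where that expansion is infinite, and gave necessary conditions and sufficient conditions when it is finite.

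The general problem was solved by Charlier and Kreczman \cite{CK}. They showed that regularity forces the quotients $U_n/U_{n-1}$ to converge on each residue class modulo some $p$, so that an alternate base \cite{CC} takes the place of $\beta$. The expansions of $1$ in this base define a graph on the residues modulo $p$. A vertex has no successor, leads to a vertex with no successor, lies in a cycle, or leads to a cycle. Their main result consists of one criterion for each of these four situations \cite[Sections 9--12]{CK}. Each criterion is proved, in both directions, by its own analysis of greedy representations. We know of no other proof.

The purpose of this article is to obtain all four criteria from one argument. If $a_{n,1}a_{n,2}\cdots$ is the quasi-greedy expansion of $1$ attached to the residue of $n$, we consider the integer
\[
    E_n=U_n-(a_{n,1}U_{n-1}+a_{n,2}U_{n-2}+\cdots+a_{n,n}U_0).
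\]
For $p=1$, the relation $E_n=1$ is the recurrence of Bertrand-Mathis \cite{Bertrand}, so we call $E$ the \emph{Bertrand defect} of $U$. Our main observation is that all the auxiliary quantities in the criteria of \cite{CK} are first or second differences of $E$. Moreover, the greedy algorithm applied to $U_n-1$ is steered by comparisons between values of $E$. This gives a criterion with only two alternatives: on each residue class to a suitable modulus, either $E$ is ultimately constant, or $E$ tends to $+\infty$ and $U$ ultimately satisfies the recurrence given by a finite expansion of $1$ up to an additive constant. The proof does not separate the four kinds of vertices.

We keep the framework of \cite{Hollander,CK}, namely maximal words, limit bases and the auxiliary numbers $U_n-c$, and we indicate along the way the arguments that are adapted from these papers. None of their results is assumed. Apart from basic facts on finite automata and linear algebra, the only tool we need is the Perron--Frobenius theorem.

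The text is organized as follows. Section~\ref{sec:pos} fixes the notation. Sections~\ref{sec:max} and~\ref{sec:alt} give short proofs of two known reductions. The defect is introduced in Section~\ref{sec:defect}, and the criterion is proved in Section~\ref{sec:main}. In Sections~\ref{sec:paths} and~\ref{sec:cycles}, we deduce the four criteria of Charlier and Kreczman under their original hypotheses. Section~\ref{sec:decision} discusses effectiveness and gives two examples.

\section{Positional numeration systems}\label{sec:pos}

Throughout, $U=(U_n)_{n\ge0}$ is a \emph{positional numeration system}: a strictly increasing sequence of integers with $U_0=1$ and with bounded quotients $U_{n+1}/U_n$. For a word over $\N$, we write
\[
    \val(b_1\cdots b_n)=b_1U_{n-1}+\cdots+b_nU_0.
\]
For $0\le x<U_n$, we let $\rep_n(x)$ be the greedy representation of $x$, padded with leading zeros to length $n$. Its digits are the quotients in the successive Euclidean divisions by $U_{n-1},\ldots,U_0$. Hence, for $K\le n$, the word $\rep_n(x)$ begins with $b_1\cdots b_K$ if and only if
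\begin{equation}\label{eq:greedy}
    0\le x-\sum_{h=1}^k b_hU_{n-h}<U_{n-k}\qquad\text{for }1\le k\le K,
\end{equation}
and it then continues with $\rep_{n-K}\big(x-\sum_{h=1}^Kb_hU_{n-h}\big)$.

The \emph{numeration language} $L_U$ is the set of all the words $\rep_n(x)$. Its alphabet $A$ is finite because the quotients $U_{n+1}/U_n$ are bounded. By \eqref{eq:greedy}, a word is in $L_U$ exactly when each of its suffixes $v$ satisfies $\val(v)<U_{|v|}$. Words of equal length are compared lexicographically, and $\rep_n$ is increasing for this order.

\section{First step: Reduction to maximal words}\label{sec:max}

The greatest word of length $n$ in $L_U$ is $w_n=\rep_n(U_n-1)$. We set $\Max(L_U)=\{w_n:n\ge0\}$. In the next statement, the direct implication is due to Shallit \cite{Shallit} and the converse to Hollander \cite{Hollander}. Shallit's guessing argument gives both.

\begin{proposition}\label{prop:max}
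The language $L_U$ is regular if and only if $\Max(L_U)$ is regular.
\end{proposition}

\begin{proof}
For $L\subseteq A^*$, let $L^<$ (resp.\ $L^>$) be the set of words over $A$ that are smaller (resp.\ greater) than some word of $L$ of the same length. If $L$ is regular, so are $L^<$ and $L^>$: a nondeterministic automaton guesses the word of $L$ letter by letter and remembers the sign of the first difference. It is therefore enough to check that
\[
    \Max(L_U)=L_U\setminus L_U^<
    \qquad\text{and}\qquad
    A^*\setminus L_U=A^*\,\Max(L_U)^>.
\]
The first equality is clear. In the second, the inclusion $\supseteq$ holds because $L_U$ is closed under taking suffixes. Conversely, take a word outside $L_U$ and let $au$, with $a\in A$, be its shortest suffix outside $L_U$. Put $n=|au|$ and $w_n=bv$ with $b\in A$. Then $u,v\in L_U$ and $\val(au)\ge U_n>\val(bv)$. Since $\val(u)<U_{n-1}$, we have either $a>b$, or $a=b$ and $\val(u)>\val(v)$. In both cases $au$ is greater than $w_n$.
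\end{proof}

\section{Second step: From regularity to alternate bases}\label{sec:alt}

We say that $U$ has an \emph{associated alternate base} of length $p$ if there is a $p$-periodic sequence $(\beta_n)_{n\in\Z}$ such that $U_n/U_{n-1}-\beta_n\to0$. Then $\beta_n\ge1$, and equality is allowed. The following result is from \cite[Sections 3 and 5]{CK}.

\begin{proposition}\label{prop:base}
If $L_U$ is regular, then $U$ is a linear recurrence sequence and has an associated alternate base.
\end{proposition}

\begin{proof}
Let $M$ be the adjacency matrix of a trim deterministic automaton accepting $L_U$, and let $\rho$ be its spectral radius. As $L_U$ has $U_n$ words of length $n$, the number $U_n$ is a fixed sum of entries of $M^n$. Thus $U$ satisfies a linear recurrence and $\rho\ge1$. As the automaton is trim, there is a $t$ such that all entries of $M^n$ are at most $U_{n+t}$ for all $n$. Hence $\rho^n=O(U_n)$.

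By the Perron--Frobenius theorem, each eigenvalue of modulus $\rho$ of the nonnegative matrix $M$ is $\rho$ times a root of unity. Let $p$ be a common multiple of the orders of these roots. Then $U_n=f_i(n)\rho^n+o(\rho^n)$ for $n\equiv i\pmod p$, where the $f_i$ are polynomials. None of them is zero, since $\rho^n=O(U_n)$. On each residue class, the bounded quotient $U_n/U_{n-1}$ is thus asymptotic to a rational function of $n$, so it converges.
\end{proof}

From now on, we assume that $U$ has an associated alternate base of length $p$, except in Corollary~\ref{cor:main}. For $n\in\Z$, the \emph{quasi-greedy expansion} $\mathbf d_n^*=a_{n,1}a_{n,2}\cdots$ of $1$ in the base $(\beta_n,\beta_{n-1},\ldots)$ is given by the following algorithm; see for instance \cite[Section 4]{CKMP}. Start with $\theta_{n,0}=1$ and put, for $k\ge1$,
\begin{equation}\label{eq:quasi}
    a_{n,k}=\lceil\beta_{n-k+1}\theta_{n,k-1}\rceil-1,
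    \qquad
    \theta_{n,k}=\beta_{n-k+1}\theta_{n,k-1}-a_{n,k}\in(0,1].
\end{equation}
The base is \emph{Parry} if all the words $\mathbf d_n^*$ are ultimately periodic.

\begin{definition}
An integer $k\ge1$ is a \emph{return} of $n$ if $\theta_{n,k}=1$. If $n$ has a return, we denote the least one by $\ell_n$ and we call $\sigma(n)=n-\ell_n$ the \emph{successor} of $n$.
\end{definition}

At a return $k$, the algorithm starts afresh from the index $n-k$, so that
\begin{equation}\label{eq:restart}
    \mathbf d_n^*=a_{n,1}\cdots a_{n,k}\,\mathbf d_{n-k}^*.
\end{equation}
The returns of $n$ are therefore the numbers $n-\sigma^j(n)$, for the $j\ge1$ such that $\sigma^j(n)$ exists. If there are infinitely many, then two of them are congruent modulo $p$, and $\mathbf d_n^*$ is ultimately periodic by \eqref{eq:restart}.

The \emph{greedy expansion} $\mathbf d_n$ is obtained by using $\lfloor\cdot\rfloor$ in place of $\lceil\cdot\rceil-1$ in \eqref{eq:quasi}. The two algorithms agree before the first return. Thus $\mathbf d_n=\mathbf d_n^*$ if $n$ has no return, and otherwise $\mathbf d_n=a_{n,1}\cdots a_{n,\ell_n-1}(a_{n,\ell_n}+1)0^\omega$ is finite of length $\ell_n$.

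A \emph{class} will always mean a residue class of $\Z$ modulo a multiple of $p$. The expansions and the returns are the same for all elements of a class $C$. If they have a successor, then $\sigma(C)$ is a class with the same modulus. A property holds \emph{ultimately on $C$} if it holds for all large $n\in C$. The classes modulo $p$ are called \emph{vertices}. With the edges $i\to\sigma(i)$, they form the graph of \cite[Section 6]{CK}.

\section{Third step: The greedy algorithm seen through the defect}\label{sec:defect}

\begin{definition}
For $0\le k\le n$, we set
\[
    R_k(n)=U_n-\sum_{h=1}^ka_{n,h}U_{n-h}.
\]
The \emph{Bertrand defect} of $U$ is the sequence $E$ given by $E_n=R_n(n)$. When $\sigma(n)$ exists and is nonnegative, we also set $\Delta_n=E_n-E_{\sigma(n)}$.
\end{definition}

\begin{lemma}
If $k\le n$ is a return of $n$, then
\begin{equation}\label{eq:return}
    E_n-E_{n-k}=R_k(n)-U_{n-k}.
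\end{equation}
If $\mathbf d_n^*=xy^\omega$, where $|x|=q$, $|y|=m$ is a multiple of $p$ and $q+m\le n$, then
\begin{equation}\label{eq:period}
    E_n-E_{n-m}=R_{q+m}(n)-R_q(n-m).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the prefix of length $n-k$ of $\mathbf d_{n-k}^*$. Then $E_{n-k}=U_{n-k}-\val(v)$, and $E_n=R_k(n)-\val(v)$ by \eqref{eq:restart}. This gives \eqref{eq:return}. Next, let $v$ be the prefix of length $n-q-m$ of $y^\omega$. As $\mathbf d_{n-m}^*=\mathbf d_n^*$, we have $E_{n-m}=R_q(n-m)-\val(v)$ and $E_n=R_{q+m}(n)-\val(v)$. This gives \eqref{eq:period}.
\end{proof}

In particular, if $\mathbf d_n=t_1\cdots t_\ell0^\omega$ with $\ell=\ell_n$, then \eqref{eq:return} reads
\begin{equation}\label{eq:Delta}
    \Delta_n=U_n-t_1U_{n-1}-\cdots-t_\ell U_{n-\ell}.
\end{equation}

The next lemma says that the representation of $U_n-c$ follows $\mathbf d_n^*$ until the first return at which the defect has dropped by at least $c$. It is a version of the limit argument of \cite[Section 4]{Hollander} and \cite[Sections 7 and 11]{CK}.

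\begin{lemma}\label{lem:key}
Fix $c,K\ge1$. For all large enough $n$, the following holds.
\begin{enumerate}[label=(\roman*)]
    \item If $E_n-E_{n-k}<c$ for every return $k\le K$ of $n$, then
    \[
        \rep_n(U_n-c)=a_{n,1}\cdots a_{n,K}\,\rep_{n-K}(R_K(n)-c).
    \]
    \item Otherwise, let $k$ be the least return of $n$ with $E_n-E_{n-k}\ge c$. Then
    \[
        \rep_n(U_n-c)=a_{n,1}\cdots a_{n,k-1}(a_{n,k}+1)\,0^{K-k}\,\rep_{n-K}(E_n-E_{n-k}-c).
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
We may let $n$ tend to infinity within one class modulo $p$, and write $a_k,\theta_k$ for $a_{n,k},\theta_{n,k}$. From $R_0(n)=U_n$ and
\[
    \frac{R_k(n)}{U_{n-k}}=\frac{U_{n-k+1}}{U_{n-k}}\cdot\frac{R_{k-1}(n)}{U_{n-k+1}}-a_k,
\]
we get by induction that $R_k(n)/U_{n-k}\to\theta_k$ for each $k$.

For $x=U_n-c$ and the digits $a_k$, the conditions \eqref{eq:greedy} read $0\le R_k(n)-c<U_{n-k}$. Let $1\le k\le K$ and let $n$ be large. The left inequality holds since $\theta_k>0$. If $k$ is not a return, the right inequality holds since $\theta_k<1$. If $k$ is a return, it is equivalent to $E_n-E_{n-k}<c$ by \eqref{eq:return}. This proves (i), and shows that in case (ii) the first $k-1$ digits are $a_1,\ldots,a_{k-1}$.

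In case (ii), taking $a_k+1$ as the next digit leaves the remainder $R_k(n)-U_{n-k}-c=E_n-E_{n-k}-c\ge0$. It is $o(U_{n-k})$ because $\theta_k=1$. Since $U_{n-k}/U_{n-K}$ is bounded, it is less than $U_{n-K}$ for large $n$, and (ii) follows.
\end{proof}

\section{A single criterion for regularity}\label{sec:main}

For $S\subseteq\Z$ and $c\ge1$, we set
\[
    L_{S,c}=\{\rep_n(U_n-c):n\in S,\ n\ge0,\ U_n\ge c\}
    \qquad\text{and}\qquad L_S=L_{S,1}.
\]
If $S$ is a finite union of classes $C$, then $L_{S,c}$ is regular if and only if each $L_{C,c}$ is regular, since an automaton can count lengths modulo an integer. We call $S$ \emph{closed} if it is a union of vertices that contains the successors of its elements.

\begin{definition}
A class $C$ is \emph{flat} if $E$ is ultimately constant on $C$. It is \emph{rising} if $\sigma(C)$ exists, $\Delta$ is ultimately constant on $C$, and $E$ tends to $+\infty$ on $C$.
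\end{definition}

Both properties pass to subclasses, so we may always replace a modulus by one of its multiples. Their models are the two Bertrand systems associated with a simple Parry number \cite{CCS}, which satisfy $E_n=1$ and $\Delta_n=1$ respectively.

\begin{lemma}\label{lem:rising}
Suppose that every class modulo $P$ in a closed set $S$ is flat or rising, and let $C$ be a rising one. Then all the classes $\sigma^j(C)$ exist and are rising. Moreover, each difference $E_n-E_{\sigma^j(n)}$ is ultimately constant on $C$, and these constants are not bounded above.
\end{lemma}

\begin{proof}
Since $E_{\sigma(n)}=E_n-\Delta_n$ tends to $+\infty$ on $C$, the class $\sigma(C)$ is not flat, hence it is rising. The first claim follows by induction. Thus $E_n-E_{\sigma^j(n)}=\sum_{h<j}\Delta_{\sigma^h(n)}$ is ultimately equal to a constant $e_j$ on $C$. Choose $s\ge0$ and $r\ge1$ with $\sigma^{s+r}(C)=\sigma^s(C)$. The map $\sigma^r$ sends this class to itself by a negative translation, and $E_n-E_{\sigma^r(n)}$ is ultimately equal to $g=e_{s+r}-e_s$ on it. As $E$ tends to $+\infty$ there, we have $g>0$. Hence $e_{s+tr}=e_s+tg$ tends to $+\infty$ with $t$.
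\end{proof}

We come to the central result.

\begin{theorem}\label{thm:main}
For a closed set $S$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
    \item $L_S$ is regular.
    \item $L_{S,c}$ is regular for every $c\ge1$.
    \item The words $\mathbf d_n^*$, for $n\in S$, are ultimately periodic, and there is a multiple $P$ of $p$ such that every class modulo $P$ in $S$ is flat or rising.
\end{enumerate}
\end{theorem}

\begin{proof}
That (b) implies (a) is trivial.

\medskip
\noindent\emph{(a) implies (c).}
Let $N$ be the number of states of an automaton accepting $L_S$, let $P=p\cdot N!$, and let $C\subseteq S$ be a class modulo $P$. An accepting path for a long word of $L_C$ contains a loop of length at most $N$, and some power of this loop has length $P$. This gives words $x,y,z$ with $|y|=P$ and $xy^*z\subseteq L_C$. Since $L_C$ has at most one word of each length,
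\[
    w_n\in xy^*z\qquad\text{ultimately on }C.
\]
Let $k(C)$ be the first position where $xy^\omega$ differs from the word $\mathbf d_n^*$, $n\in C$. We put $k(C)=\infty$ if the two words are equal.

Suppose that $k(C)=\infty$, and let $z'$ be the prefix of length $|z|$ of $y^\omega$. If $w_n=xy^tz$, then $E_n=1+\val(xy^tz)-\val(xy^tz')=1+\val(z)-\val(z')$. Hence $C$ is flat.

Suppose that $k=k(C)$ is finite. Apply Lemma~\ref{lem:key} with $c=1$ and any $K\ge k$. For large $n\in C$, we must be in case (ii), with this same $k$. So $k$ is a return and, $K$ being arbitrary, all letters of $xy^\omega$ after position $k$ are zero. The suffix of length $n-k$ of $w_n$ thus has value $\val(z)$ for large $n\in C$. Ultimately on $C$, the lemma now gives
\begin{align}
    E_n&=E_{n-k}+1+\val(z),\label{eq:drop}\\
    E_n&\le E_{n-h}\qquad\text{for every return }h<k.\label{eq:nodrop}
\end{align}
We draw three conclusions.

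First, the words $\mathbf d_n^*$ with $n\in S$ are ultimately periodic. We already know this when $n$ has infinitely many returns. Otherwise, by \eqref{eq:restart}, we may assume that $n$ has no return. Its class then has $k(C)=\infty$, that is, $\mathbf d_n^*=xy^\omega$.

Second, $\Delta$ is ultimately constant on every class $C$ with $k=k(C)$ finite. We use induction on $k$. Let $h<k$ be a return of $n\in C$. Then $k-h$ is a return of $n-h$, and $E_{n-h}\ge E_n>E_{n-k}$ for large $n$ by \eqref{eq:drop} and \eqref{eq:nodrop}. By Lemma~\ref{lem:key}, the word $w_{n-h}$ differs from $\mathbf d_{n-h}^*$ within its first $k-h$ letters. So $k(C-h)\le k-h$, and $\Delta_{n-h}$ is ultimately constant on $C$ by the induction hypothesis. By \eqref{eq:drop}, the same is then true of
\[
    \Delta_n=(E_n-E_{n-k})-\sum_{h}\Delta_{n-h},
\]
where the sum, possibly empty, runs over the returns $h<k$.

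Third, $E$ tends to $+\infty$ on the union $T$ of the classes of $S$ that are not flat. Indeed, if $C\subseteq T$, then $k(C)$ is finite, and $C-k(C)\subseteq T$ by \eqref{eq:drop}. So from each large $n\in T$ we can step down, by a bounded amount, to some $n'\in T$ with $E_n\ge E_{n'}+1$. Repeat this until the index falls in a fixed finite interval. The number of steps tends to infinity with $n$, hence so does $E_n$.

The last two conclusions show that every class of $S$ that is not flat is rising.

\medskip
\noindent\emph{(c) implies (b).}
We may assume that $P$ is an ultimate period of all the words $\mathbf d_n^*$ with $n\in S$. Fix $c\ge1$ and a class $C\subseteq S$ modulo $P$. We show that $L_{C,c}$ is regular. For each return $k$, the difference $E_n-E_{n-k}$ has a limit $D_k\in\Z\cup\{-\infty\}$ on $C$. If $C$ is flat, this is because $C-k$ is flat or rising. If $C$ is rising, it follows from Lemma~\ref{lem:rising}, which also provides a return with $D_k\ge c$.

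Suppose that $D_k\ge c$ for some return $k$, and take the least one. By Lemma~\ref{lem:key}(ii), ultimately on $C$,
\[
    \rep_n(U_n-c)=a_{n,1}\cdots a_{n,k-1}(a_{n,k}+1)\,\rep_{n-k}(D_k-c).
\]
Up to finitely many words, $L_{C,c}$ is thus of the form $u(0^P)^*v$.

Otherwise, $C$ is flat and, for every $K$, Lemma~\ref{lem:key}(i) applies ultimately on $C$. We conclude as in \cite[Section 9]{CK}. Write $\mathbf d_n^*=xy^\omega$ with $|x|=q$ and $|y|=P$. For large $n\in C$,
\begin{align*}
    \rep_n(U_n-c)&=x\,\rep_{n-q}(R_q(n)-c),\\
    \rep_{n+P}(U_{n+P}-c)&=xy\,\rep_{n-q}(R_{q+P}(n+P)-c).
\end{align*}
The two suffixes of length $n-q$ coincide, since $R_{q+P}(n+P)-R_q(n)=E_{n+P}-E_n=0$ by \eqref{eq:period}. Passing from $n$ to $n+P$ therefore inserts $y$ after $x$. Up to finitely many words, $L_{C,c}$ is of the form $xy^*v$.
\end{proof}

Taking $S=\Z$ and using Propositions~\ref{prop:max} and~\ref{prop:base}, we obtain the full characterization.

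\begin{corollary}\label{cor:main}
Let $U$ be any positional numeration system. Then $L_U$ is regular if and only if $U$ has an associated alternate base, this base is Parry, and for some multiple $P$ of its length, every class modulo $P$ is flat or rising.
\end{corollary}

\section{Vertices that do not reach a cycle}\label{sec:paths}

It remains to recover the four criteria of \cite{CK}. No further study of representations is needed. Our notation differs from theirs by a change of index. Their vertex $i$ is our class $-i+p\Z$, and the term of index $t$ of their auxiliary sequences corresponds to our index $n=tp-i$. With this convention, \eqref{eq:Delta} shows that their sequence $\Delta_i$ is the restriction of $\Delta$ to a vertex, and their sequence $\Delta_{i,q,m}$ is the right-hand side of \eqref{eq:period}.

In each of the four corollaries, we apply Theorem~\ref{thm:main} to the closed set
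\[
    S=i\cup\sigma(i)\cup\sigma^2(i)\cup\cdots
\]
generated by a vertex $i$. Under the stated hypotheses, assertion (a) is always equivalent to the regularity of $L_S$. Its equivalence with (b) is thus given by the theorem, and we do not repeat this.

\begin{corollary}[{\cite[Section 9]{CK}}]\label{cor:sink}
Let $i$ be a vertex with no successor whose expansion is ultimately periodic. Let $q_0$ be its least preperiod, and $m_0$ its least period divisible by $p$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
    \item $L_i$ is regular.
    \item $L_{i,c}$ is regular for every $c\ge1$.
    \item For $q=q_0$ and some $k\ge1$, we have $R_{q+km_0}(n)-R_q(n-km_0)=0$ ultimately on $i$.
    \item The same holds for some $q\ge q_0$ and some $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
No class in $S=i$ is rising. So (a) holds if and only if $E$ is ultimately periodic on $i$, that is, $E_n-E_{n-km_0}=0$ ultimately on $i$ for some $k\ge1$. Now apply \eqref{eq:period}.
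\end{proof}

\begin{corollary}[{\cite[Section 10]{CK}}]\label{cor:tosink}
Let $i$ be a vertex and $s\ge1$ be such that $\sigma^s(i)$ has no successor. Suppose that $L_{\sigma(i)},\ldots,L_{\sigma^s(i)}$ are regular. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
    \item $L_i$ is regular.
    \item $L_{i,c}$ is regular for every $c\ge1$.
    \item $\Delta$ is ultimately periodic on $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rising}, condition (c) of Theorem~\ref{thm:main} can hold for $S$, or for the closed set $S\setminus i$, only with all classes flat. It holds for $S\setminus i$ by hypothesis. So $E$ is ultimately periodic on $S\setminus i$, and all the words $\mathbf d_n^*$ with $n\in S$ are ultimately periodic by \eqref{eq:restart}. Hence (a) holds if and only if $E$ is ultimately periodic on $i$. This is equivalent to (c) because $E_n=\Delta_n+E_{\sigma(n)}$.
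\end{proof}

\section{Vertices that reach a cycle}\label{sec:cycles}

Now let $i$ be a vertex such that $\sigma^{s+r}(i)=\sigma^s(i)$, with $r\ge1$ and with $s\ge0$ minimal. Every element of $S$ has infinitely many returns, so its quasi-greedy expansion is ultimately periodic. Let $Z\subseteq S$ be the union of the vertices $\sigma^s(i),\ldots,\sigma^{s+r-1}(i)$, and let $\kappa$ be the sum of the lengths of their $r$ greedy expansions. Then $p$ divides $\kappa$, and $\sigma^r(n)=n-\kappa$ on $Z$. For any positive multiple $Q$ of $\kappa$ and all large $n\in Z$, we get
\begin{equation}\label{eq:cycle}
    E_n-E_{n-Q}=\sum_{h=0}^{rQ/\kappa-1}\Delta_{\sigma^h(n)}.
\end{equation}

\begin{definition}
A sequence $X$ has \emph{slope} $g$ on a class $C$ modulo $Q$ if $X_n-X_{n-Q}=g$ ultimately on $C$. A positive multiple $Q$ of $\kappa$ is \emph{suitable} if $\Delta$ has a slope $\Gamma(C)$ on every class $C\subseteq S$ modulo $Q$, with $\Gamma(C)=0$ whenever $C\subseteq Z$.
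\end{definition}

Let $Q$ be suitable. By \eqref{eq:cycle}, $E$ has a slope $\gamma(C)$ on every class $C\subseteq Z$. Since $E_n=\Delta_n+E_{\sigma(n)}$, it then has a slope $\gamma(C)$ on every class $C\subseteq S$, and
\begin{equation}\label{eq:slopes}
    \gamma(C)=\Gamma(C)+\gamma(\sigma(C)).
\end{equation}
In the notation of \cite[Sections 11 and 12]{CK}, the hypotheses made there on $M$ and $M'$ say that $Q=Mp=M'\kappa$ is suitable. Their constants $\Gamma_{i,e,j}$ are the slopes $\Gamma(\sigma^j(C))$. Their constants $\Delta^{(M'r)}_{i,e}$ on the cycle are the ultimate values of the sum in \eqref{eq:cycle}, that is, the slopes $\gamma(C)$.

\begin{lemma}\label{lem:slopes}
If $L_S$ is regular, then a suitable $Q$ exists. For any suitable $Q$, the language $L_S$ is regular if and only if every class $C\subseteq S$ modulo $Q$ satisfies
\begin{equation}\label{eq:star}
    \gamma(C)=0,\qquad\text{or}\qquad\gamma(C)>0\ \text{ and }\ \Gamma(C)=0.
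\end{equation}
\end{lemma}

\begin{proof}
If $L_S$ is regular, take a multiple $Q$ of $\kappa$ such that all classes modulo $Q$ in $S$ are flat or rising. For $C\subseteq Z$, each of $C$ and $\sigma(C)$ is an iterated successor of the other. By Lemma~\ref{lem:rising}, they are both rising or both flat, and in either case $\Delta$ is ultimately constant on $C$. By \eqref{eq:cycle}, $E$ has a slope on each class in $Z$. On any other class in $S$, either $E_n$ or $E_n-E_{\sigma(n)}$ is ultimately constant. By induction on the distance to the cycle, $E$ has a slope on every class in $S$. Hence so does $\Delta$, and $Q$ is suitable.

Now let $Q$ be any suitable modulus. The two alternatives in \eqref{eq:star} mean that $C$ is flat and that $C$ is rising, respectively. Passing to a subclass modulo $tQ$ multiplies both slopes by $t$, which does not affect \eqref{eq:star}. As the modulus in Theorem~\ref{thm:main} can be taken to be a multiple of $Q$, the second claim follows.
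\end{proof}

\begin{corollary}[{\cite[Section 11]{CK}}]\label{cor:cycle}
Suppose that $s=0$. If $L_i,\ldots,L_{\sigma^{r-1}(i)}$ are regular, then $\Delta$ is ultimately periodic on $Z$. Moreover, whenever $\Delta$ has an ultimate period $Q$ on $Z$ that is a multiple of $\kappa$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
    \item $L_i,\ldots,L_{\sigma^{r-1}(i)}$ are regular.
    \item $L_{i,c},\ldots,L_{\sigma^{r-1}(i),c}$ are regular for every $c\ge1$.
    \item $\gamma(C)\ge0$ for every class $C\subseteq Z$ modulo $Q$.
    \item $\gamma(n_0+ep+Q\Z)\ge0$ for $0\le e<\kappa/p$, where $n_0$ is any fixed element of $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $S=Z$ and $\Gamma$ vanishes, so Lemma~\ref{lem:slopes} gives the first claim and the equivalence of (a) and (c). By \eqref{eq:slopes}, $\gamma$ is invariant under $\sigma$. Every class in $Z$ is sent into $i$ by a power of $\sigma$, and then onto one of the classes in (d) by a power of the translation $\sigma^r\colon n\mapsto n-\kappa$. So (c) and (d) are equivalent.
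\end{proof}

The third assertion in \cite{CK} is (d) imposed at every vertex of the cycle. It lies between our (c) and (d), so it is equivalent to them as well.

\begin{corollary}[{\cite[Section 12]{CK}}]\label{cor:tocycle}
Suppose that $s\ge1$ and that $L_{\sigma(i)},\ldots,L_{\sigma^{s+r-1}(i)}$ are regular. If $L_i$ is regular, then a suitable $Q$ exists; in particular, $\Delta_{n+Q}-\Delta_n$ is ultimately $Q$-periodic on $i$. Moreover, for any suitable $Q$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
    \item $L_i$ is regular.
    \item $L_{i,c}$ is regular for every $c\ge1$.
    \item For every class $C\subseteq i$ modulo $Q$, either $\Gamma(C)=0$, or
    \[
        \Gamma(C)=-\gamma(\sigma^s(C))<0
        \qquad\text{and}\qquad
        \Gamma(\sigma^j(C))=0\ \text{ for }1\le j<s.
    \]
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim is part of Lemma~\ref{lem:slopes}. Let $C\subseteq i$ be a class modulo a suitable $Q$. The same lemma, applied to $\sigma(i)$, shows that \eqref{eq:star} holds for all the classes $\sigma^j(C)$ with $j\ge1$. It remains to see that \eqref{eq:star} for $C$ is the condition in (c).

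If $\Gamma(C)=0$, both hold, since $\gamma(C)=\gamma(\sigma(C))\ge0$. If $\Gamma(C)\ne0$, then \eqref{eq:star} means that $\gamma(C)=0$. By \eqref{eq:slopes}, this follows from the second alternative in (c). Conversely, if $\gamma(C)=0$, then $\gamma(\sigma(C))=-\Gamma(C)\ne0$. Applying \eqref{eq:star} and \eqref{eq:slopes} to $\sigma(C),\sigma^2(C),\ldots$ in turn, we find $\Gamma(\sigma^j(C))=0$ and $\gamma(\sigma^j(C))=-\Gamma(C)>0$ for all $j\ge1$.
\end{proof}

\section{Comments on effectiveness}\label{sec:decision}

The conditions in Corollaries~\ref{cor:sink}, \ref{cor:tosink}, \ref{cor:cycle} and~\ref{cor:tocycle} are those tested by the semi-decision procedure of \cite[Section 13]{CK}. As in that paper, we have no way of deciding whether the base is Parry. Once it is known to be, the four tests can be merged into one.

Suppose that $U$ is given by a linear recurrence and initial values, and that the ultimately periodic words $\mathbf d_n^*$ are known. Let $q$ be a common preperiod of these words and $m$ a common period divisible by $p$. By \eqref{eq:period}, $E_n-E_{n-m}$ is a linear combination of $U_n,\ldots,U_{n-q-m}$ with $p$-periodic coefficients. So $E$ is a linear recurrence sequence, and its minimal polynomial can be computed.

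If $L_U$ is regular, the previous two sections show that $E$ has a slope on every class to some modulus. The nonzero roots of its minimal polynomial are then roots of unity of multiplicity at most $2$. If this necessary condition holds, let $Q$ be a common multiple of $p$ and of their orders. Then $E$ has a computable slope $\gamma(C)$ on every class $C$ modulo $Q$. By Corollary~\ref{cor:main}, $L_U$ is regular if and only if every such class satisfies
\[
    \gamma(C)=0,\qquad\text{or}\qquad\sigma(C)\text{ exists and }\gamma(C)=\gamma(\sigma(C))>0.
\]

\begin{example}
Let $U_0=1$ and $U_n=3U_{n-1}+b$, with an integer $b\ge-1$. Then $p=1$, $\mathbf d_n=30^\omega$ and $\Delta_n=b$, so $E_n=1+bn$. Hence $L_U$ is regular if and only if $b\ge0$. The cases $b=\pm1$ form Hollander's example showing that regularity depends on the initial conditions \cite{Hollander}.
\end{example}

\begin{example}
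The following system is taken from \cite[Section 12]{CK}. Let $U_0=1$ and $U_{2t}=U_{2t-1}+U_{2t-2}+1$. Let $U_{2t+1}=3U_{2t}-t$ if $5$ divides $t$, and $U_{2t+1}=3U_{2t}$ otherwise. We have $\beta_n=4/3$ and $\mathbf d_n=110^\omega$ for even $n$, while $\beta_n=3$ and $\mathbf d_n=30^\omega$ for odd $n$. By \eqref{eq:Delta}, we get $E_{2t}=t+1$, and then $E_{2t+1}=1$ if $5$ divides $t$ and $E_{2t+1}=t+1$ otherwise. The class of $1$ modulo $10$ is flat and the nine others are rising, so $L_U$ is regular. The sequence $\Delta$ is unbounded here because a flat class has a rising successor. This is exactly the situation described by the second alternative in Corollary~\ref{cor:tocycle}(c).
\end{example}

\end{document}
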